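\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\bD}{\mathbf D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[The critical sample size for hub discovery]{The critical sample size for hub discovery in partial correlation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hub of a Gaussian graphical model is a variable that has several large partial correlations. Existing uniform guarantees for estimating partial correlations require more samples than the largest vertex degree, which excludes many of the networks in which hubs are of most interest. This paper determines the sample size needed to screen for hubs under an arbitrary degree profile $D_1\ge\dots\ge D_p$. Let $h$ be the largest $k$ for which $D_k\ge\sqrt k$. For covariance matrices with bounded spectrum there is a phase transition at
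\[
n_c=\min\{D_1,\ \sqrt p+h\}\,\log p .
\]
With a constant multiple of $n_c$ samples, a polynomial time procedure that knows neither the graph nor its degrees finds all hubs with vanishing familywise error. With $n_c^{1-\gamma}$ samples, for any fixed $\gamma>0$ and a large enough constant spectral bound, no procedure can tell a hub from a variable whose partial correlations are all small. Up to logarithms, the critical size is $m^{2/3}$ for graphs with $p\le m\le p^{3/2}$ edges, and $p^{2/(\omega+1)}$ for power law degrees with exponent $1<\omega<3$. The lower bound rests on a general method for simulating dense precision matrices by sparse ones.
\end{abstract}

\begin{center}{\bf Keywords}\end{center}

Gaussian graphical models, hub screening, degree sequences, scale-free networks, sample complexity, second order debiasing, minimax lower bounds

\section{Introduction}

This paper determines how many observations of a $p$-variate Gaussian vector are needed to find the hubs of its partial correlation graph. Following Hero and Rajaratnam \cite{HR}, a hub is a variable whose partial correlation with at least $\delta$ others has magnitude at least $\rho$. Such variables are sought in gene expression, financial and communication networks, where the number $n$ of samples is far below $p$ and the vertex degrees are very uneven. The theory in \cite{HR}, corrected and extended in \cite{WRH}, gives the null distribution of the number of hubs in the thresholded pseudo-inverse of the sample correlation matrix. It does not say when the hubs of the population can be found, by that procedure or by any other.

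The question is well understood when every degree is small. If the maximum degree is $d$ and the spectrum is bounded, Ren, Sun, Zhang and Zhou \cite{RSZZ} estimate all partial correlations accurately from a large multiple of $d\log p$ samples, and they prove that their rate is optimal when $d\le p^{1/2-c}$. Related debiasing results \cite{JvdG,JM} and the support recovery results of \cite{MVL} also need sample sizes that exceed the relevant degrees. Penalized likelihood theory for graphs with $m$ edges needs order $m\log p$ samples \cite{RBLZ}. Methods designed for graphs with hubs include \cite{Peng,Tan,TR,SMZL,Bogdan}. To our knowledge none of these works determines what is possible once some degrees exceed $n$.

At the other extreme are results without sparsity. The residual variance of one variable given the rest can be estimated from order $\sqrt p$ samples if the covariance of the rest is known \cite{Dicker,VG}. If it is unknown, Kong and Valiant \cite{KV} show that the sample size needed is $p^{1-c}$, where $c$ tends to zero with the required error.

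Our results cover the whole range between these extremes. They differ from earlier work in four ways: 1) the degree profile is arbitrary, and many vertices may have degree far above $n$; 2) the upper and lower bounds have the same exponent for every profile; 3) the answer involves a quantity $h$, similar to the Hirsch citation index, that appears in neither extreme case; 4) the optimal procedure runs in polynomial time, adapts to the degrees, and needs no incoherence or minimum edge strength condition.

The procedure starts from the columnwise penalized estimator of \cite{LL} and the usual debiasing step. At a vertex of high degree this leaves a bias of constant order. We remove it by a quadratic correction of the kind used in higher order influence functions \cite{Robins}. The correction needs a pilot estimate of the whole precision matrix, and no pilot is consistent in operator norm. We show that accuracy off a set of $O(h)$ vertices is enough. Such a pilot is obtained by combining the symmetrization of \cite{CLL} with a spectral filter borrowed from robust statistics \cite{DKK}.

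The main work is in the lower bound. We first prove a bounded rank version of the Kong--Valiant lower bound, using the bidiagonalization of Gaussian matrices \cite{DE}. The resulting precision matrices are dense. We then show that a random linear transformation of the data, chosen without knowledge of the model, makes them indistinguishable from matrices with about $\sqrt n$ nonzero entries in each row but one. This step combines moment matching \cite{LNS} with Lindeberg's replacement argument.

The paper is organized as follows. Sec.~\ref{sec:frame} defines the problem and the procedure. Sec.~\ref{sec:over} explains the phase transition, and Sec.~\ref{sec:main} states the results formally. Sec.~\ref{sec:ex} specializes them to edge budgets and scale-free networks. Proofs are in the appendix.

\section{Hub screening framework}\label{sec:frame}

The rows of the $n\times p$ data matrix $\X$ are independent $N(0,\Sigma)$ vectors. An unknown mean can be projected out at the cost of one row. The precision matrix is $\Theta=\Sigma^{-1}$. Up to sign, the partial correlations are
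\[
\Omega_{ij}=\Theta_{ij}/\sqrt{\Theta_{ii}\Theta_{jj}} .
\]
The partial correlation graph joins $i\ne j$ when $\Theta_{ij}\neq0$, and $d_i$ is the degree of $i$ in this graph. For $\rho>0$ the subgraph $\cG_\rho(\Omega)$ keeps the edges with $|\Omega_{ij}|\ge\rho$.

A \emph{degree profile} is a sequence of integers $\bD=(D_1,\dots,D_p)$ with $p-1\ge D_1\ge\dots\ge D_p\ge1$. For $M>1$, let $\cU(\bD,M)$ be the set of precision matrices whose eigenvalues lie in $[1/M,M]$ and whose $k$-th largest degree is at most $D_k$ for every $k$. The \emph{hub index} of a nonincreasing sequence of nonnegative integers is
\begin{equation}\label{eq:h}
h=\max\{k: D_k\ge\sqrt k\},
\end{equation}
with $h=0$ for the zero sequence. At most $h$ terms of the sequence exceed $\sqrt h$.

\subsection{The hub screening problem}

Let $\cH_{\delta,\rho}$ be the set of vertices of degree at least $\delta$ in $\cG_\rho(\Omega)$. Partial correlations on either side of $\rho$ cannot be separated without a margin, so we fix $0<\eta<\rho<1$. A set of discoveries $\widehat\cH_\delta$ is \emph{correct} if
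\begin{equation}\label{eq:correct}
\cH_{\delta,\rho}\subseteq\widehat\cH_\delta\subseteq\cH_{\delta,\eta}.
\end{equation}
The first inclusion says that no hub is missed, and the second that no discovery is false. We also consider \emph{edge screening}, where the aim is to report every pair with $|\Omega_{ij}|\ge\rho$ and no conditionally independent pair.

\subsection{Residual representation}\label{sec:proc}

Write $e_j$ for the $j$-th coordinate vector. The procedure is based on the following identity, which is verified by expanding its last term.

\begin{lemma}\label{lem:id}
For any $b_1,\dots,b_p\in\R^p$, put $r_j=e_j-\Sigma b_j$. Then
\[
\Theta_{ij}=e_j^Tb_i+e_i^Tb_j-b_i^T\Sigma b_j+r_i^T\Theta r_j .
\]
\end{lemma}

Ordinary debiasing estimates the first three terms. We also estimate the fourth. Let $S_1,S_2,S_3$ be the sample second moment matrices of three disjoint groups of $\lfloor n/3\rfloor$ rows. For a tuning constant $\zeta\in(0,1)$ put
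\[
\lambda=\sqrt{(\log p)/n},\qquad \tau=\lambda/\zeta .
\]
\begin{enumerate}
\item For each $j$, let $b_j$ minimize $\frac12b^TS_1b-e_j^Tb+\tau\|b\|_1$ over $\|b\|_2\le2M$.
\item Let $\widetilde\Theta_{ij}=\widetilde\Theta_{ji}$ be whichever of $e_i^Tb_j$ and $e_j^Tb_i$ has the smaller magnitude.
\item Give every vertex weight zero. Throughout, $\Psi$ denotes $\widetilde\Theta$ with the rows and columns of all vertices of weight at least one set to zero. While the operator norm $\|\Psi\|$ exceeds $4M$, take a unit eigenvector $v$ of $\Psi$ for an eigenvalue of largest magnitude, and add $v_j^2$ to the weight of each vertex $j$.
\item If $n<\zeta^{-1}\sqrt p\log p$, replace $\Psi$ by zero. For $i\le j$ return
\begin{equation}\label{eq:est}
\widehat\Theta_{ij}=\widehat\Theta_{ji}=e_j^Tb_i+e_i^Tb_j-b_i^TS_2b_j+(e_i-S_2b_i)^T\Psi(e_j-S_3b_j).
\end{equation}
\end{enumerate}
In step (3) the eigenvector vanishes on vertices of weight at least one, so all weights stay below two. Each round adds total weight one. The procedure therefore consists of $p$ convex programs, $O(p)$ eigenvector computations and some matrix products.

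Define $\widehat\Omega$ by normalizing $\widehat\Theta$ to unit diagonal, with $\widehat\Omega=I$ if some diagonal entry is not positive. The discoveries $\widehat\cH_\delta$ are the vertices of degree at least $\delta$ in $\cG_{(\rho+\eta)/2}(\widehat\Omega)$.

\section{Overview of results}\label{sec:over}

\subsection{Phase transitions in the sample size}

The critical sample sizes for hub screening and for edge screening over $\cU(\bD,M)$ are, respectively,
\begin{equation}\label{eq:nc}
n_c=\min\{D_1,\sqrt p+h\}\log p,\qquad n_c'=\min\{D_2,\sqrt p+h\}\log p .
\end{equation}
The term $D_1$ is the cost of estimating the regression of every variable on its neighbors. The term $\sqrt p$ is the cost of measuring the total strength of a regression whose coefficients are individually invisible.

The term $h$ has a different origin. An entry of $\Theta$ below $n^{-1/2}$ cannot be seen, but $\sqrt n$ such entries in a row can add up to a constant. If fewer than $n$ vertices have that many neighbors, the residuals $r_j$ of Lemma~\ref{lem:id} have little mass on them and they do no harm. If more than $n$ vertices do, they can hide a low rank perturbation that completely changes the partial correlations of another vertex. By \eqref{eq:h}, the switch occurs at $n\approx h$.

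\subsection{Familywise error control}

Above the critical size, Prop.~\ref{prop:up} bounds the errors of all estimates simultaneously. One run of the procedure thus satisfies \eqref{eq:correct} for every $\delta$ with probability at least $1-1/p$. Below the critical size, Prop.~\ref{prop:low} shows that the problem is unsolvable even for one prespecified vertex, and even when $\rho$ is close to one and $\eta$ is close to zero.

\subsection{Scope of the theory}

The results concern fixed accuracy and bounded spectrum, and they are worst case over graphs with a given profile. They identify the critical size up to a factor $n_c^{o(1)}$. In parts (a) and (b) of Prop.~\ref{prop:low} the spectral bound depends on the slack $\gamma$ in the exponent. This dependence already occurs for dense models \cite{KV}. Part (c) shows that for every fixed spectral bound, $n_c^{1-\gamma}$ samples are too few for consistent estimation.

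\section{Main theorems}\label{sec:main}

The theory consists of three propositions. The first is the guarantee for the estimator \eqref{eq:est}.

\begin{proposition}\label{prop:up}
For every $M>1$ and $\epsilon\in(0,1)$ there are constants $\zeta\in(0,1)$ and $C_0$ with the following property. Let $n,p\ge3$, let $\Theta$ have eigenvalues in $[1/M,M]$, and let $h$ be the hub index of its sorted degrees. With probability at least $1-1/p$,
\[
|\widehat\Theta_{ij}-\Theta_{ij}|\le\epsilon
\]
for all $i,j$, equal or not, such that
\begin{equation}\label{eq:cover}
n\ge C_0\min\{d_i+1,\ d_j+1,\ \sqrt p+h\}\log p .
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:up}
For every $M>1$ and $0<\eta<\rho<1$ there are $\zeta$ and $C$ such that, for every profile $\bD$ and every $\Theta\in\cU(\bD,M)$, the following hold with probability at least $1-1/p$.
\begin{enumerate}
\item[(a)] If $n\ge Cn_c$, then \eqref{eq:correct} holds for all $\delta\ge1$.
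\item[(b)] If $n\ge Cn_c'$, the pairs $i\ne j$ with $|\widehat\Theta_{ij}|>\rho/(2M)$ include every pair with $|\Omega_{ij}|\ge\rho$ and no pair with $\Omega_{ij}=0$.
\end{enumerate}
\end{corollary}

For the converse, call two hypotheses \emph{indistinguishable over a class} if, for every sequence of tests, the maximal type I and type II error probabilities over the class sum to at least $1-o(1)$ as $p\to\infty$.

\begin{proposition}\label{prop:low}
Fix $\gamma\in(0,1)$, an integer $\delta\ge1$, and $0<\eta<\rho<1$. There is a constant $M$ such that the following hold for every sequence of profiles with $p\to\infty$ and $D_p\ge\delta+1$.
\begin{enumerate}
\item[(a)] If $D_1\to\infty$ and $n\le n_c^{1-\gamma}$, the hypotheses that vertex $1$ is isolated in $\cG_\eta(\Omega)$ and that $1\in\cH_{\delta,\rho}$ are indistinguishable over $\cU(\bD,M)$.
\item[(b)] If $D_2\to\infty$ and $n\le(n_c')^{1-\gamma}$, the hypotheses $\Omega_{12}=0$ and $|\Omega_{12}|\ge\rho$ are indistinguishable over $\cU(\bD,M)$.
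\item[(c)] Under the conditions of {\rm(a)}, for every $M'>1$ there is $\epsilon>0$ such that every estimator of $\Omega_{12}$ errs by more than $\epsilon$ with probability at least $1/2-o(1)$ for some $\Theta\in\cU(\bD,M')$.
\end{enumerate}
\end{proposition}

The next result is the source of the term $h$ in the lower bound. It applies to any inference problem in which the precision matrix is perturbed by small entries. Write $P_\Theta$ for the law of $\X$, and $P_\pi=\int P_\Theta\,d\pi(\Theta)$ for its mixture under a prior $\pi$.

\begin{proposition}\label{prop:sparse}
Fix $M>1$, $B>0$ and $\beta\in(0,1/2)$. Let $N\to\infty$ and $n\le N$. There is a randomized map $\cK$ of $n\times(N+1)$ data matrices with the following property. Let $\Theta$ be indexed by $0,\dots,N$, have eigenvalues in $[1/M,M]$, and satisfy
\begin{equation}\label{eq:flat}
|(\Theta-I)_{ij}|\le B(\log N)/N\qquad(1\le i,j\le N).
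\end{equation}
Then there is a prior $\pi_\Theta$ such that $\TV(\cK P_\Theta,P_{\pi_\Theta})=o(1)$. Every $\Theta'$ drawn from $\pi_\Theta$ satisfies $\Theta'_{00}=\Theta_{00}$ and $\|\Theta'-\Theta\|=o(1)$, and its vertices $1,\dots,N$ have degree at most $N^{1/2+\beta}$. The map $\cK$ and the $o(1)$ bounds do not depend on $\Theta$.
\end{proposition}

\section{Examples}\label{sec:ex}

\subsection{A fixed number of edges}

Suppose that only the number of edges is restricted.

\begin{corollary}\label{cor:edges}
Corollary~\ref{cor:up} and Prop.~\ref{prop:low} hold for the class of precision matrices with eigenvalues in $[1/M,M]$ and at most $m$ edges, with
\[
n_c=n_c'=\min\{m,\ p,\ \sqrt p+m^{2/3}\}\log p .
\]
In Prop.~\ref{prop:low} the conditions on the profile are replaced by $m\to\infty$.
\end{corollary}

There are four regimes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|}\hline
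number of edges & largest possible degree & order of $n_c/\log p$\\ \hline
$m\le p^{1/2}$ & $m$ & $m$\\ \hline
$p^{1/2}\le m\le p^{3/4}$ & $m$ & $p^{1/2}$\\ \hline
$p^{3/4}\le m\le p^{3/2}$ & $\min\{m,p-1\}$ & $m^{2/3}$\\ \hline
$m\ge p^{3/2}$ & $p-1$ & $p$\\ \hline
\end{tabular}
\end{center}
In particular, networks of bounded average degree can be screened from $O(p^{2/3}\log p)$ samples however their edges are arranged, and the exponent $2/3$ cannot be lowered.

\subsection{Scale-free networks}

If the fraction of vertices of degree $x$ decays like $x^{-\omega}$, with $\omega>1$, the corresponding profile is $D_k\asymp\min\{p,(p/k)^{1/(\omega-1)}\}$. Solving $D_k\asymp\sqrt k$ gives $h\asymp p^{2/(\omega+1)}$. Hence
\[
n_c\asymp\begin{cases}p^{1/(\omega-1)}\log p,&\omega\ge3,\\ p^{2/(\omega+1)}\log p,&1<\omega<3.\end{cases}
\]
The maximum degree sets the sample size when $\omega\ge3$. For heavier tails the critical size is smaller than the maximum degree by a power of $p$.

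\section{Conclusions}

We determined the exponent of the sample size needed for partial correlation hub screening under every degree profile. High degrees alone do not prevent screening. Once $n$ exceeds $\sqrt p\log p$, the only obstruction is the presence of about $n$ vertices that each have about $\sqrt n$ neighbors. Without it, a second order correction finds all hubs in polynomial time. With it, a sparse graph can imitate a dense one and no method succeeds. Optimal error rates above the transition, and the transition for unbounded spectra, are not settled here.

\section{Appendix}

Sec.~\ref{sec:not} collects notation and standard inequalities. Sec.~\ref{sec:proofs} proves the results in the order in which they were stated. The proof of Prop.~\ref{prop:low} uses Prop.~\ref{prop:sparse}, whose proof is independent of the others.

\subsection{Notation, preliminaries and definitions}\label{sec:not}

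\begin{itemize}
\item $\|\cdot\|$: Euclidean norm of a vector or operator norm of a matrix.
\item $\|\cdot\|_F$: Frobenius norm.
\item $x_V$ and $A_{VV}$: restrictions to the index set $V$, padded with zeros where needed.
\item $\TV$: total variation distance. It does not increase when the same randomized map is applied to both laws.
\item $C$: a constant that may change from line to line. It depends only on $M$ in the proof of Prop.~\ref{prop:up}, and only on the fixed parameters elsewhere.
\end{itemize}

We use three standard facts. First, let $S$ be one of $S_1,S_2,S_3$, let $\|\Sigma\|\le M$, and let $x,y$ be fixed. Bernstein's inequality for products of Gaussians gives
\begin{equation}\label{eq:bern}
P\Big(|x^T(S-\Sigma)y|>C\|x\|\|y\|\big(\sqrt{t/n}+t/n\big)\Big)\le2e^{-t}.
\end{equation}
Second, let $A$ and $A'$ have eigenvalues in a fixed compact subset of $(0,\infty)$. Pinsker's inequality gives
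\begin{equation}\label{eq:pins}
\TV\big(N(0,A)^{\otimes n},N(0,A')^{\otimes n}\big)\le C\sqrt n\,\|A-A'\|_F ,
\end{equation}
and the same bound holds in terms of the precision matrices. Third, let $W$ be an $N\times N$ matrix with independent centered entries of magnitude at most $\kappa$ and variance at most $q\kappa^2$. Let $W_i$ be a column and $y$ a fixed vector. By the scalar and matrix Bernstein inequalities \cite{Tropp}, each of the bounds
\begin{align}
|W_i^Ty|&\le C\kappa\big(\sqrt q\,\|y\|+\|y\|_\infty\big)\log N,\label{eq:W1}\\
\|W\|&\le C\kappa\big(\sqrt{qN}+1\big)\log N\label{eq:W2}
\end{align}
holds with probability at least $1-N^{-4}$.

Finally, a \emph{hard pair with values $\theta_0\neq\theta_1$} is a sequence of pairs of priors $\pi_0,\pi_1$ on precision matrices with a distinguished vertex $0$, such that:
\begin{enumerate}
\item[(i)] all eigenvalues lie in a fixed compact subset of $(0,\infty)$;
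\item[(ii)] $\Theta_{00}$ equals the constant $\theta_a$ under $\pi_a$;
\item[(iii)] $\max_{j\ne0}|\Theta_{0j}|=o(1)$, uniformly under both priors;
\item[(iv)] $\TV(P_{\pi_0},P_{\pi_1})=o(1)$.
\end{enumerate}

\subsection{Proofs of theorems}\label{sec:proofs}

\subsubsection*{Proof of Prop.~\ref{prop:up}}
Take $C_0=\zeta^{-4}$. We show that all errors covered by \eqref{eq:cover} are at most $C\sqrt\zeta$ when $\zeta$ is small in terms of $M$. We may assume that some pair satisfies \eqref{eq:cover}, so that $\lambda\le\zeta^2$ and $\tau\le\zeta$. The inequality \eqref{eq:bern} is used once on a net and otherwise $O(p^2)$ times with $t=C\log p$. The constants can be chosen so that the total failure probability is at most $1/p$.

\emph{Step 1: a uniform deviation bound.}
Let $s=\lceil\tau^{-2}\rceil$, so that $s\lambda^2\le2\zeta^2$. Take a $1/4$-net of the unit sphere of each coordinate subspace of dimension $\min\{s,p\}$. There are at most $(9p)^s$ points in all. By \eqref{eq:bern} with $t=Cs\log p$, we have $|x^T(S_1-\Sigma)y|\le C\zeta$ for all unit vectors $x,y$ with at most $s$ nonzero entries.

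Split an arbitrary $x$ into blocks of $s$ entries in order of decreasing magnitude. The norms of the blocks sum to at most $\|x\|+\|x\|_1/\sqrt s$. Hence for all $x,y$,
\begin{equation}\label{eq:unif}
|x^T(S_1-\Sigma)y|\le C\zeta\,(\|x\|+\tau\|x\|_1)(\|y\|+\tau\|y\|_1).
\end{equation}

\emph{Step 2: every residual is spread out.}
Let $b_j^*$ minimize $\frac12b^T\Sigma b-e_j^Tb+\tau\|b\|_1$ over $\R^p$. Comparison with $b=0$ shows that $\|b_j^*\|$, $\tau\|b_j^*\|_1$ and $\tau\|b_j\|_1$ are at most $2M$. In particular $b_j^*$ is feasible for the program defining $b_j$. Adding the first order optimality inequalities of the two programs gives
\[
(b_j-b_j^*)^T(S_1b_j-\Sigma b_j^*)\le0 .
\]
By \eqref{eq:unif},
\[
\|b_j-b_j^*\|^2\le M\,|(b_j-b_j^*)^T(S_1-\Sigma)b_j|\le C\zeta .
\]
Optimality of $b_j^*$ also gives $\|e_j-\Sigma b_j^*\|_\infty\le\tau$. Thus $r_j=e_j-\Sigma b_j$ satisfies, for every set $V$ of vertices,
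\begin{equation}\label{eq:spread}
\|r_j\|\le C,\qquad\|(r_j)_V\|\le\tau\sqrt{|V|}+C\sqrt\zeta .
\end{equation}

\emph{Step 3: columns of low degree.}
Put $s_j=d_j+1$ and $\Delta_j=b_j-\Theta e_j$, and suppose that $s_j\tau^2\le1$. The vector $\Theta e_j$ is feasible. By \eqref{eq:bern}, $\|S_1\Theta e_j-e_j\|_\infty\le C\lambda\le\tau/2$. Let $A$ be the support of $\Theta e_j$. Comparing objective values gives
\[
0\le\Delta_j^TS_1\Delta_j\le3\tau\|(\Delta_j)_A\|_1-\tau\|(\Delta_j)_{A^c}\|_1 .
\]
Therefore $\|\Delta_j\|_1\le4\sqrt{s_j}\|\Delta_j\|$, and \eqref{eq:unif} gives $\Delta_j^TS_1\Delta_j\ge\|\Delta_j\|^2/(2M)$. It follows that
\begin{equation}\label{eq:lasso}
\|\Delta_j\|\le C\sqrt{s_j}\,\tau,\qquad\|\Delta_j\|_1\le Cs_j\tau .
\end{equation}

\emph{Step 4: the bias.}
We claim that every pair satisfying \eqref{eq:cover} has
\begin{equation}\label{eq:bias}
|r_i^T(\Psi-\Theta)r_j|\le C\sqrt\zeta .
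\end{equation}
Note that $\|\Psi-\Theta\|\le5M$ always. Suppose first that the minimum in \eqref{eq:cover} is $d_j+1$. Then $s_j\tau^2\le\zeta^2$, so $\|r_j\|=\|\Sigma\Delta_j\|\le C\zeta$ and \eqref{eq:bias} follows. The case of $d_i+1$ is the same.

Otherwise $(\sqrt p+h)\tau^2\le\zeta^2$, and $\Psi$ is not replaced by zero in the last step of the procedure. Let $L=\{l:d_l\le\sqrt h\}$ and $H=L^c$, so that $|H|\le h$. Put $s_*=\sqrt h+1$. Then $s_*\tau\le2\zeta$, and \eqref{eq:lasso} applies to every column in $L$.

Split $(\widetilde\Theta-\Theta)_{LL}$ into its parts off and on the support of $\Theta$. If $\Theta_{kl}=0$ then $|\widetilde\Theta_{kl}|\le|e_k^T\Delta_l|$. So the first part is symmetric with absolute column sums at most $Cs_*\tau$, and its norm is at most $Cs_*\tau$. The second part is bounded entrywise in magnitude by $F+F^T$, where
\[
F_{kl}=|e_k^T\Delta_l|\,1\{\Theta_{kl}\ne0\}\qquad(k,l\in L).
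\]
Each row of $F$ has at most $s_*$ nonzero entries. By Cauchy--Schwarz,
\[
\|Fy\|^2\le s_*\sum_{l\in L}\|\Delta_l\|^2y_l^2\le Cs_*^2\tau^2\|y\|^2 .
\]
We conclude that
\begin{equation}\label{eq:LL}
\|(\widetilde\Theta-\Theta)_{LL}\|\le C\zeta,\qquad\|\widetilde\Theta_{LL}\|\le2M .
\end{equation}

In any round of the filter, $\|\Psi_{LL}\|\le2M<\|\Psi\|/2$. The eigenvector $v$ therefore satisfies
\[
\|\Psi\|\,\|v_L\|^2=|v_L^T\Psi v|\le\tfrac12\|\Psi\|\,\|v_L\|^2+\|\Psi\|\,\|v_L\|\|v_H\| .
\]
This gives $\|v_L\|\le2\|v_H\|$, so each round adds weight at least $1/5$ to $H$. The weight of $H$ never exceeds $2h$. Hence there are at most $10h$ rounds, and at most $10h$ vertices reach weight one.

Let $V$ consist of those vertices together with $H$. Then $|V|\le11h$, and $\|(\Psi-\Theta)_{V^cV^c}\|\le C\zeta$ by \eqref{eq:LL}. By \eqref{eq:spread}, both $(r_i)_V$ and $(r_j)_V$ have norm at most $C\sqrt\zeta$. This proves \eqref{eq:bias}.

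\emph{Step 5: the noise.}
Put $\xi_i=(S_2-\Sigma)b_i$ and $\xi_j'=(S_3-\Sigma)b_j$. By Lemma~\ref{lem:id}, for $i\le j$,
\[
\widehat\Theta_{ij}-\Theta_{ij}=r_i^T(\Psi-\Theta)r_j-\xi_i^T(b_j+\Psi r_j)-(r_i-\xi_i)^T\Psi\xi_j' .
\]
Apply \eqref{eq:bern} conditionally on $S_1$. The second term is at most $C\lambda$ in magnitude, and $\|\xi_i\|_\infty\le C\lambda$. Apply it again conditionally on $S_1$ and $S_2$. The third term is at most $C\lambda(1+\sqrt p\,\lambda)$ in magnitude. That term vanishes if $\Psi=0$, and otherwise $\sqrt p\,\lambda^2\le\zeta$. The total error is thus at most $C\sqrt\zeta$, which is at most $\epsilon$ for small $\zeta$. \qed

\subsubsection*{Proof of Cor.~\ref{cor:up}}
The hub index of $\Theta$ is at most that of $\bD$. For (a), every pair satisfies \eqref{eq:cover}, because $d_i+1\le2D_1$. Since $\Theta_{ii}\ge1/M$, a small enough $\epsilon$ gives $\max_{i,j}|\widehat\Omega_{ij}-\Omega_{ij}|<(\rho-\eta)/2$. This implies \eqref{eq:correct}. For (b), note that $\min\{d_i,d_j\}\le D_2$ when $i\ne j$, and that $|\Omega_{ij}|\ge\rho$ implies $|\Theta_{ij}|\ge\rho/M$. Take $\epsilon<\rho/(2M)$. \qed

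\medskip
The proof of Prop.~\ref{prop:low} uses two kinds of hard pair. The first is the standard random star; compare \cite{RSZZ,VG}.

\begin{lemma}\label{lem:star}
Fix $K>1$. Let $n\to\infty$ and $s\to\infty$ with $s\le N$, and suppose that
\[
(s^2/N)\big(\cosh(2Kn/s)-1\big)\to0 .
\]
Then there is a hard pair on $N+1$ vertices with values $1$ and $K$. Its graphs have at most $s$ edges, all incident to vertex $0$.
\end{lemma}

\begin{proof}
Under $\pi_0$ let $\Theta=I$. Under $\pi_1$ let $X_0$ be standard normal and $(X_1,\dots,X_N)=\mu X_0+Z$, where $Z\sim N(0,I)$ is independent of $X_0$. The vector $\mu$ has a uniformly random support of size $s$, and entries $\pm\sqrt{(K-1)/s}$ with independent uniform signs on that support. Then
\[
\Theta=\begin{pmatrix}K&-\mu^T\\-\mu&I\end{pmatrix}.
\]
Its eigenvalues are $1$ and the two roots of $x+1/x=K+1$, so (i)--(iii) hold.

Column $0$ of the data, call it $y$, has the same law under both priors, and $\|y\|^2\le2n$ with probability $1-o(1)$. Let $\mu'$ be an independent copy of $\mu$, and let $T$ be the size of the overlap of their supports. Given such a $y$, the chi-square divergence of the remaining data satisfies
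\[
1+\chi^2=\E\exp(\|y\|^2\mu^T\mu')\le\E\cosh(2Kn/s)^T\le\exp\big\{(s^2/N)(\cosh(2Kn/s)-1)\big\}.
\]
The last step compares the hypergeometric variable $T$ with a binomial one \cite[Theorem 4]{Hoeff}. This proves (iv).
\end{proof}

The second hard pair starts from rotation invariant models. Fix an integer $r\ge1$ and $\mu\in(0,1)$. Call a covariance operator $\Sigma$ on an $(N+1)$-dimensional Euclidean space \emph{tame} if $\mu I\preceq\Sigma\preceq I$ and $I-\Sigma$ has rank at most $r$. For a unit vector $v$, let $Q_n(\Sigma,v)$ be the law of $n$ independent $N(0,\Sigma)$ rows, all written in one uniformly random orthonormal basis whose first vector is $v$.

\begin{lemma}\label{lem:dense}
For every $j\ge0$ there is $C=C(j,r,\mu)$ with the following property. Let $0\le n\le N$, and let $\Sigma$ and $\Sigma'$ be tame. Suppose that $\Sigma^iv=(\Sigma')^iv$ for $0\le i\le j$, and that $\|(I-\Sigma)v\|$ and $\|(I-\Sigma')v\|$ are at most $\epsilon$. Then
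\[
\TV\big(Q_n(\Sigma,v),Q_n(\Sigma',v)\big)\le C\Big(\sqrt{n/N}+\epsilon\sqrt n\,(n/N)^{j/2}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ and that $n/N$ is below a small constant, since otherwise the bound is trivial. In particular $N$ is large. We use induction on $j$.

\emph{The case $j=0$.}
We compare each law with the standard Gaussian law. Let $P$ be the projection onto $v^\perp$, and put $B=P(I-\Sigma)P$. Then $I-B$ is tame and $\|\Sigma-(I-B)\|_F\le2\epsilon$. By \eqref{eq:pins}, replacing $\Sigma$ by $I-B$ costs at most $C\epsilon\sqrt n$.

Let $B_1,B_2$ be independent uniform rotations of $B$ within $v^\perp$. A Gaussian integral shows that the chi-square divergence of $Q_n(I-B,v)$ from the standard law satisfies
\[
1+\chi^2=\E\det(I-B_1B_2)^{-n/2}\le\E\exp\big(Cn\operatorname{tr}B_1B_2\big).
\]
Here we used that the eigenvalues of $B_1B_2$ lie in $[0,(1-\mu)^2]$. The trace is bounded by a sum of at most $r^2$ variables, each distributed as the square of a coordinate $U$ of a uniform unit vector in $\R^N$. The even moments of $U$ are at most those of $N(0,1/N)$. By convexity, $1+\chi^2\le\E\exp(Cr^2nU^2)\le1+Cn/N$. This proves the case $j=0$.

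\emph{Removing one row and one column.}
Let $j\ge1$. The quantities
\[
\sigma=v^T\Sigma v,\qquad c=\Sigma v/\sigma-v\in v^\perp
\]
are the same for $\Sigma$ and $\Sigma'$, and $\|c\|\le\min\{\epsilon,1\}/\mu$. Let $\Sigma_1=\Sigma-\Sigma vv^T\Sigma/\sigma$, and define $\Sigma_1'$ likewise. On $v^\perp$ the operator $\Sigma_1$ is the inverse of the compression of $\Sigma^{-1}$, so it is tame there. The same holds for $\Sigma_1'$.

The data can be written as $y(v+c)^T+Z$. Here $y\sim N(0,\sigma I_n)$, and $Z$ is independent of $y$ with independent $N(0,\Sigma_1)$ rows. Rotate the rows so that $y$ becomes $ae_1$, where $a=\|y\|$. The first row becomes $av+x$, where $x=ac+z$ and $z\sim N(0,\Sigma_1)$ is independent of $a$. The other $n-1$ rows are independent $N(0,\Sigma_1)$ vectors, independent of $(a,x)$. In a random orthonormal basis beginning with $v$ and $x/\|x\|$, the data matrix is
\begin{equation}\label{eq:block}
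\begin{pmatrix}a&\|x\|e_1^T\\0&\X'\end{pmatrix},\qquad\X'\mid(a,x)\sim Q_{n-1}(\Sigma_1,x/\|x\|).
\end{equation}
Applying independent uniform rotations to the rows and to the last $N$ columns of \eqref{eq:block} produces the law $Q_n(\Sigma,v)$. This operation does not depend on $\Sigma$. So it suffices to compare the laws of $(a,\|x\|,\X')$ under the two models.

\emph{Giving $x$ the same law in both models.}
Let $F\subseteq v^\perp$ be spanned by $c$ and the ranges of $I-\Sigma_1$ and $I-\Sigma_1'$ on $v^\perp$. Then $\dim F\le2r+1$. Under either model $z=g+Rw$, with independent $g,R,w$ as follows: $g\in F$ has $\E\|g\|^2\le C$, the variable $R^2$ is chi-square with $N-\dim F$ degrees of freedom, and $w$ is a uniform unit vector in $v^\perp\cap F^\perp$.

Put $\bar x=ac+\bar Rw$, where $\bar R$ has the law of $R$ and is independent of $(a,g,w)$. Let $t=\|ac+g\|^2-\|ac\|^2$, so that $\E|t|\le C\sqrt n$. The density of $R^2$ is unimodal and bounded by $C/\sqrt N$. Given $(a,g,w)$, we can therefore couple $R$ and $\bar R$ so that $\bar R^2=R^2+t$ except with probability $C|t|/\sqrt N$. When the coupling succeeds, $\|x\|=\|\bar x\|$ and
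\[
\Big\|\frac x{\|x\|}-\frac{\bar x}{\|\bar x\|}\Big\|\le\frac{\|g\|}R+\frac{|t|}{R^2}.
\]
The right side has expectation at most $C/\sqrt N$.

For unit vectors $u$ and $\bar u$, there is a plane rotation $G$ with $Gu=\bar u$ and $\|G-I\|_F\le2\|u-\bar u\|$. Since $Q_{n-1}(\Sigma_1,u)=Q_{n-1}(G\Sigma_1G^T,\bar u)$, the bound \eqref{eq:pins} gives
\[
\TV\big(Q_{n-1}(\Sigma_1,u),Q_{n-1}(\Sigma_1,\bar u)\big)\le C\sqrt n\,\|u-\bar u\| .
\]
Hence replacing $x$ by $\bar x$ in \eqref{eq:block} changes each law by at most $C\sqrt{n/N}$. The pair $(a,\bar x)$ has the same law under both models.

\emph{Applying the induction hypothesis.}
Condition on $(a,\bar x)$ and put $\bar u=\bar x/\|\bar x\|$. Let $V_i$ be the span of $v,\Sigma v,\dots,\Sigma^iv$. By assumption, $\Sigma_1'-\Sigma_1=\Sigma'-\Sigma$ vanishes on $V_{j-1}$. Also $c\in V_1$ and $\Sigma_1V_i\subseteq V_{i+1}$, so $\Sigma_1^ic\in V_{i+1}$. It follows that $\Sigma_1^ic=(\Sigma_1')^ic$ for $i\le j-1$. Both operators fix $w$. Therefore
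\[
\Sigma_1^i\bar u=(\Sigma_1')^i\bar u\qquad(0\le i\le j-1),
\]
and $\|(I-\Sigma_1)\bar u\|$ and $\|(I-\Sigma_1')\bar u\|$ are at most $\epsilon'=a\|c\|/\bar R$. Apply the case $j-1$ with $n-1$, $N-1$ and $\epsilon'$, and average. Since $\E\epsilon'\le C\epsilon\sqrt{n/N}$ and $(n-1)/(N-1)\le n/N$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:chain}
Fix $K>1$, $\gamma'\in(0,1)$ and $\beta\in(0,1/2)$. Let $N\to\infty$ and $n\le N^{1-\gamma'}$. There is a hard pair on $N+1$ vertices, with values $\theta_0\ge1$ and $\theta_1=K\theta_0$, in which every vertex other than $0$ has degree at most $N^{1/2+\beta}$. The values and the spectral bounds depend only on $K$ and $\gamma'$.
\end{lemma}

\begin{proof}
Fix an integer $J>1/\gamma'$. For $t\in(0,1]$ let $A_t$ be the tridiagonal matrix indexed by $0,\dots,J$ with quadratic form
\[
x^TA_tx=\tfrac15\Big(\sum_{i=0}^{J-1}(x_i-x_{i+1})^2+tx_J^2\Big).
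\]
Then $0\prec A_t\preceq I$. The solution of $A_tx=e_0$ is $x_i=5(J-i+1/t)$, so $(A_t^{-1})_{00}=5(J+1/t)$. Let $t_0=1$, and define $t_1$ by $J+1/t_1=K(J+1)$. The matrices $A_{t_0}$ and $A_{t_1}$ differ only in entry $(J,J)$. Hence $A_{t_0}^ie_0=A_{t_1}^ie_0$ for $i\le J$.

Under prior $a\in\{0,1\}$, let the covariance be $A_{t_a}\oplus I_{N-J}$, conjugated by a uniform rotation that fixes $e_0$. By Lemma~\ref{lem:dense} with $j=J$ and $\epsilon=1$, the two mixtures are at distance
\[
O\big(N^{-\gamma'/2}+N^{(1-\gamma'J)/2}\big)=o(1).
\]
The precision matrix is $I+U(A_{t_a}^{-1}-I)U^T$, where $U=[e_0,u_1,\dots,u_J]$ and each $u_i$ is a uniform unit vector in $e_0^\perp$. With probability $1-o(1)$, all entries of all $u_i$ are at most $2\sqrt{(\log N)/N}$ in magnitude. Condition the priors on this event. We obtain a hard pair with values $5(J+1)$ and $5K(J+1)$ whose matrices satisfy \eqref{eq:flat}.

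Finally, replace each $\Theta$ by a draw from the prior $\pi_\Theta$ of Prop.~\ref{prop:sparse}. Properties (i)--(iii) are preserved. Property (iv) is preserved because the same map $\cK$ is applied under both priors.
\end{proof}

\subsubsection*{Proof of Prop.~\ref{prop:low}}
Let $\nu=n_c/\log p$ in parts (a) and (c), and $\nu=n_c'/\log p$ in part (b). Then $\nu\to\infty$ and $\nu\le p$. Rows can be discarded, so we may take $n=\lfloor(\nu\log p)^{1-\gamma}\rfloor$. Let $K>1$ be a constant to be chosen. Passing to subsequences, we distinguish two cases.

\emph{Case 1: $\nu\le2\sqrt p$.}
Use Lemma~\ref{lem:star} with $s=\lfloor\nu/5\rfloor$ and $N=\lfloor p/3\rfloor$. We have $n/s=O(s^{-\gamma}(\log p)^{1-\gamma})$. If $s\ge p^{1/4}$, then $n/s\to0$ and $s^2/N$ is bounded. If $s<p^{1/4}$, then $s^2/N=O(p^{-1/2})$ and $\cosh(2Kn/s)=p^{o(1)}$. Either way the hypothesis of the lemma holds.

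\emph{Case 2: $\nu>2\sqrt p$.}
Use Lemma~\ref{lem:chain} with $N=\lfloor\nu^{1-\gamma/2}\rfloor$, $\gamma'=\gamma/3$ and $\beta=\gamma/4$. Since $\log p\le2\log\nu$, we have $n\le N^{1-\gamma'}$ for large $p$. Moreover $N=o(\nu)$ and $N^{1/2+\beta}\le\nu^{1/2-\gamma^2/8}=o(\sqrt\nu)$.

In both cases we have a hard pair with values $\theta_0\ge1$ and $K\theta_0$. We now convert it into the required hypotheses.

\emph{Part (a).}
Append a vector $Y\in\R^\delta$ whose conditional law, given the other variables, is
\[
N\Big(-\frac{tX_0}{1+t\delta}\mathbf 1,\ (I+t\mathbf 1\mathbf 1^T)^{-1}\Big),
\]
where $t>0$ is a constant. The same randomized map is applied under both priors, so the distance between the mixtures remains $o(1)$. The spectrum remains in a fixed compact subset of $(0,\infty)$. The new variables form a clique with vertex $0$ and have no other edges. The precision entry between $X_0$ and $Y_l$ is $t$, and $\Theta_{00}$ increases by $t^2\delta/(1+t\delta)\le t$. Under prior $a$, the partial correlation between $X_0$ and each $Y_l$ therefore has magnitude
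\begin{equation}\label{eq:gadget}
\frac t{\sqrt{(1+t)\big(\theta_a+t^2\delta/(1+t\delta)\big)}} .
\end{equation}
Choose $t=\theta_0\rho/(1-\rho)$ and $K>\rho/((1-\rho)\eta^2)$. For $a=0$, \eqref{eq:gadget} is at least $t/(\theta_0+t)=\rho$, so vertex $0$ belongs to $\cH_{\delta,\rho}$. For $a=1$, it is at most $\sqrt{t/(K\theta_0)}<\eta$. By (iii), vertex $0$ is then isolated in $\cG_\eta(\Omega)$ for large $p$.

\emph{Part (b).}
Take two independent systems. Draw the precision matrix of the first from $\pi_0$ and that of the second from $\pi_a$. Replace the two distinguished variables by their sum and their difference, each divided by $\sqrt2$. This orthogonal change of variables preserves the spectrum. The two new variables have partial correlation of magnitude $|\theta_a-\theta_0|/(\theta_a+\theta_0)$. This is zero for $a=0$, and at least $\rho$ for $a=1$ if $K\ge(1+\rho)/(1-\rho)$. The degree of every other vertex increases by at most one.

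\emph{The degrees.}
Add independent standard normal variables to reach dimension $p$. Label the distinguished vertex $1$ in part (a), and the distinguished vertices $1,2$ in part (b). For large $p$ the graphs have the following form.
\begin{itemize}
\item In Case 1 there are at most $\nu$ edges, and every undistinguished vertex has degree at most $\delta+1$.
\item In Case 2 there are $o(\nu)$ nonisolated vertices, and every undistinguished vertex has degree $o(\sqrt\nu)$.
\end{itemize}
In both cases all degrees are at most $\nu$, which is at most $D_1$ in part (a) and at most $D_2$ in part (b). In Case 1 the undistinguished degrees are at most $D_p$. In Case 2 we have $h\ge\nu-\sqrt p>\nu/2$. So fewer than $h$ vertices are nonisolated, and the undistinguished degrees are at most $\sqrt h\le D_h$.

Both priors are thus supported in $\cU(\bD,M)$, for a constant $M$ that depends only on $\gamma,\delta,\eta,\rho$. The two average error probabilities of any test sum to at least one minus the distance between the mixtures. This proves (a) and (b).

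\emph{Part (c).}
In Lemma~\ref{lem:star} take $K$ close to one. In the proof of Lemma~\ref{lem:chain} replace each $A_{t_a}$ by $(1-c)I+cA_{t_a}$, with $c>0$ small. These two matrices are still tridiagonal, have nonzero entries next to the diagonal, and differ only in entry $(J,J)$. The $(0,J)$ entries of their inverses are nonzero. By the Sherman--Morrison formula, the $(0,0)$ entries of the inverses differ.

We thus obtain hard pairs with the same bounds on the degrees and with spectrum as close to $1$ as we wish. Append $Y$ as in part (a), with $t$ so small that all eigenvalues lie in $[1/M',M']$. Label $X_0$ and $Y_1$ as vertices $1$ and $2$. The two values of \eqref{eq:gadget} are distinct constants, and the mixtures are at distance $o(1)$. The claim follows for any $\epsilon$ below half the difference between these values. \qed

\subsubsection*{Proof of Prop.~\ref{prop:sparse}}
The construction proceeds in a bounded number of rounds. Each round cancels most of the small entries of the precision matrix and creates new entries that are smaller by a power of $N$. Put
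\[
\alpha=\beta/5,\qquad q=N^{-1/2+4\alpha},\qquad\kappa_k=N^{-1/2-(k+2)\alpha}\quad(k\ge1),
\]
so that $q\kappa_k=N^{-1-(k-2)\alpha}$. Fix an integer $\ell\ge1/\alpha$.

\emph{Step 1: moment matching.}
Let $L_0,L_1,\dots$ be the Legendre polynomials, orthonormal in $L^2[-1,1]$. Define
\[
f_z(x)=\frac12+\frac{1-q}q\sum_{i=1}^\ell L_i(x)\big(L_i(0)-L_i(-z)\big).
\]
There is $c_0=c_0(\ell)\in(0,1)$ such that $f_z$ is a probability density on $[-1,1]$ whenever $|z|\le c_0q$. Let $\nu_z$ be the law of a variable that equals $-z$ with probability $1-q$ and is drawn from $f_z$ with probability $q$. Call the second outcome \emph{active}. For every polynomial $P$ of degree at most $\ell$,
\[
\int P\,d\nu_z=(1-q)P(-z)+\frac q2\int_{-1}^1P+(1-q)\big(P(0)-P(-z)\big)=\int P\,d\nu_0 .
\]
In particular, every $\nu_z$ has mean zero and variance $q/3$.

\emph{Step 2: the data do not reveal the shifts $z$.}
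Fix $0<\kappa\le\kappa_1$ and numbers $z_{ij}$ with $|z_{ij}|\le c_0q$. Let $W$ be a strictly upper triangular $N\times N$ matrix whose entries are independent, with $W_{ij}/\kappa\sim\nu_{z_{ij}}$ for $i<j$. Put $T=1\oplus(I+W)$. By \eqref{eq:W2}, with probability at least $1-N^{-4}$,
\begin{equation}\label{eq:Wsmall}
\|W\|=O(N^{-1/4-\alpha}\log N).
\end{equation}
Let $\Theta$ have eigenvalues in $[1/(2M),2M]$, and write $\E_z$ for expectation over $W$. We claim that
\begin{equation}\label{eq:swap}
\TV\big(\E_zP_{T^T\Theta T},\ \E_0P_{T^T\Theta T}\big)=O(1/N).
\end{equation}

Change the $z_{ij}$ to zero one at a time. For a given pair $i<j$, condition on all other entries of $W$. By \eqref{eq:W2}, except with probability $N^{-4}$, we have $\|W\|\le1/2$ for every value $w\in[-\kappa,\kappa]$ of $W_{ij}$. Let $p_w$ be the density of the rows $x_1,\dots,x_n$ under $P_{T^T\Theta T}$. Since $\det T=1$, the function $\log p_w$ is quadratic in $w$, with derivatives
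\[
G_1=-\sum_{u=1}^n(\Theta Tx_u)_i\,(x_u)_j,\qquad G_2=-\Theta_{ii}\sum_{u=1}^n(x_u)_j^2 .
\]
Hence $(\partial_w^{\ell+1}p_w)/p_w$ is a fixed linear combination of monomials $G_1^aG_2^b$ with $a+2b=\ell+1$. Under $p_w$, both $G_1$ and $G_2$ are sums of $n$ independent products of Gaussians of bounded variance. The summands of the score $G_1$ are centered. So in every fixed $L^r$ norm, $G_1=O(\sqrt n)$ and $G_2=O(n)$. It follows that
\[
\int|\partial_w^{\ell+1}p_w|\le Cn^{(\ell+1)/2}.
\]
Expand $p_w$ about $w=0$ to order $\ell$. By Step 1, the Taylor polynomial has the same mean under the two laws of $w$. The remainder has $L^1$ norm at most $C(\sqrt n\,\kappa)^{\ell+1}\le CN^{-3\alpha(\ell+1)}\le CN^{-3}$. Summing over fewer than $N^2$ pairs proves \eqref{eq:swap}.

Let $\cK_k$ be the randomized map that draws $W$ with $\kappa=\kappa_k$ and all $z_{ij}=0$, and then replaces each row $x_u$ by $T^{-1}x_u$. It does not depend on $\Theta$, and $\cK_kP_\Theta=\E_0P_{T^T\Theta T}$.

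\emph{Step 3: one round of cancellation.}
Call a vector $y\in\R^N$ \emph{small} if
\[
\|y\|_\infty=O(N^{-1/2-2\alpha}),\qquad\|y\|=O(N^{-1/4-\alpha}).
\]
The implied constants may depend on the round. Let $\Gamma$ be the block of $\Theta-I$ indexed by $1,\dots,N$. Say that $\Theta$, together with a set of marked unordered pairs, is \emph{at stage $k$} if:
\begin{itemize}
\item every column of $\Gamma$ is small;
\item every vertex belongs to at most $2(k-1)qN$ marked pairs;
\item $|\Gamma_{ij}|\le c_0q\kappa_k$ for every unmarked pair $i\ne j$.
\end{itemize}
For large $N$, a matrix satisfying \eqref{eq:flat} is at stage $1$ with no marked pairs.

Let $\Theta$ be at stage $k$, with eigenvalues in $[1/(2M),2M]$. Take $\kappa=\kappa_k$. Put $z_{ij}=\Gamma_{ij}/\kappa$ for unmarked pairs and $z_{ij}=0$ for marked pairs. Draw $W$, mark the active pairs, and replace $\Theta$ by $T^T\Theta T$. The new block is
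\[
\Gamma'=\Gamma+W+W^T+E,\qquad E=W^T\Gamma+\Gamma W+W^T(I+\Gamma)W .
\]
If a pair $i<j$ is still unmarked, then $W_{ij}=-\Gamma_{ij}$ and $\Gamma'_{ij}=E_{ij}$.

We show that the new matrix is at stage $k+1$ with probability $1-o(1)$. By Chernoff's bound, with that probability every vertex belongs to at most $2qN$ active pairs. Inactive entries of $W$ have magnitude at most $q\kappa$. So all rows and columns of $W$ have norm $O(\kappa\sqrt{qN})$ and are small. For a fixed small vector $y$, the bound \eqref{eq:W1} gives
\begin{equation}\label{eq:contract}
|W_i^Ty|=O\big(q\kappa_kN^{-3\alpha}\log N\big)=o(q\kappa_{k+1})
\end{equation}
with probability at least $1-N^{-4}$.

Taking $y$ to be a column of $\Gamma$ shows that all entries of $W^T\Gamma$ and $\Gamma W$ obey the bound \eqref{eq:contract}. In particular, with probability $1-o(1)$ each vector $(I+\Gamma)W_j$ is small. This vector is independent of $W_i$ for $i\ne j$. Applying \eqref{eq:contract} conditionally on $W_j$ bounds the off-diagonal entries of $W^T(I+\Gamma)W$. Its diagonal entries are $O(\|W_j\|^2)=O(N^{-1/2-2\alpha})$.

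Consequently every off-diagonal entry of $E$ is $o(q\kappa_{k+1})$. Since $q\kappa_{k+1}\le1/N$, the columns of $E$ are small, and so are those of $\Gamma'$. The new matrix is therefore at stage $k+1$. The entry $\Theta_{00}$ has not changed. By \eqref{eq:Wsmall}, with probability $1-o(1)$ the matrix has moved by $o(1)$ in operator norm.

\emph{Step 4: iteration.}
Carry out $k_*=\lceil1/\alpha\rceil+1$ rounds. In each round condition on the events in Step 3, which have probability $1-o(1)$ uniformly over matrices at that stage. The eigenvalues stay in $[1/(2M),2M]$. Let $\pi'$ be the law of the resulting matrix, and put $\cK=\cK_{k_*}\cdots\cK_1$. Applying \eqref{eq:swap} once per round and using the triangle inequality gives
\[
\TV(\cK P_\Theta,P_{\pi'})=o(1).
\]
At the end, the entries at unmarked pairs have magnitude at most $q\kappa_{k_*+1}\le N^{-2}$. Set them to zero, and let $\pi_\Theta$ be the law of the result. This changes the matrix by at most $1/N$ in Frobenius norm. By \eqref{eq:pins} it changes the law of the data by $O(\sqrt n/N)=o(1)$. Each of the vertices $1,\dots,N$ now has degree at most $2k_*qN+1$, which is at most $N^{1/2+\beta}$ for large $N$. \qed

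\subsubsection*{Proof of Cor.~\ref{cor:edges}}
A graph with at most $m$ edges has maximum degree at most $\min\{m,p\}$. Its $h$ largest degrees sum to at least $h^{3/2}$, so $h\le(2m)^{2/3}$. The upper bounds now follow from Prop.~\ref{prop:up} as in the proof of Cor.~\ref{cor:up}.

For the lower bounds, repeat the proof of Prop.~\ref{prop:low} with $\nu=\min\{m,p,\sqrt p+m^{2/3}\}$. In Case 1 the graphs have at most $\nu\le m$ edges. In Case 2 they have $o(\nu^{3/2})$ edges, while $m^{2/3}\ge\nu-\sqrt p>\nu/2$. In both cases they belong to the class for large $p$. \qed

\end{document}
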